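\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Random complex zeroes of non-linear Gaussian functions.\\
Convexity and sharp decay of the hole probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The determinant of a $k\times k$ matrix of independent Gaussian entire
functions has no zeroes in the disc of radius $r$ with probability
$\exp(-ck^2r^4)$. We show that $c\to e^2/4$ as $r\to\infty$, uniformly in
$k$, and that $c$ tends to the Coulomb gas value $1/4$ when $r\to0$ and
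$kr^2\to\infty$. For a generic form of degree $d$ in $n$ Gaussian entire
functions, the hole probability is
$\exp\big(-(\frac{e^2}4\min(n,d^2)+o(1))r^4\big)$. For both models we prove
a large deviation principle and find the distribution of zeroes around a
large hole. The proofs rest on the pseudoconvexity of the relevant events.
It also gives an exact comparison inequality for hole probabilities.
\end{abstract}

Let $\zeta_0,\zeta_1,\dots$ be independent standard Gaussian vectors in
$\C^n$, and let $P\ne0$ be a form (a homogeneous polynomial) of degree
$d\ge1$ on $\C^n$. We study the zeroes of
\begin{equation}\label{model}
f(z)=P(\Psi(z)),\qquad \Psi(z)=\sum_{j\ge0}\zeta_j\frac{z^j}{\sqrt{j!}}\,.
\end{equation}
These functions were introduced by Krishnapur \cite{K1}. Their zero sets have
intensity $d/\pi$, and their laws are invariant under the motions of the
plane. The main example is the determinant of size $k$, where $n=k^2$ and
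$d=k$. Zero sets of this kind occur as local limits of spectra of randomly
perturbed non-selfadjoint operators \cite{NV}. Put
\[
p_P(r)=\PP\big(f(z)\ne0\text{ for }|z|\le r\big),
\]
and write $p_k(r)$ in the case of the determinant.

When $d=1$, the function $f$ is Gaussian. Sodin and Tsirelson \cite{ST} showed
that $-\log p_1(r)$ has the order $r^4$. They asked for the constant, and
pointed out the analogy with the Coulomb gas \cite{JLM}. Nishry \cite{Ni}
found that the constant is $e^2/4$, whereas for the Ginibre gas of the same
intensity it is $1/4$. Ghosh and Nishry \cite{GN} discovered that a hole in
the Gaussian zeroes is surrounded by a `forbidden' annulus, which the gas does
not have; see \cite{NW} for other shapes of the hole. These sharp results use
the explicit joint density of the values or of the zeroes. For the
determinant with $k\ge2$, and for a general $P$, no such density is available.

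Our first result shows that the two constants belong to one model, and
locates the scale at which one replaces the other.

\begin{theorem}\label{thm1}
For all $k\ge1$, with absolute constants in the error terms,
\begin{align}
-\log p_k(r)&=\tfrac{e^2}4k^2r^4+O\big(k^2r^2\log^2r\big), && r\ge2,
\label{large}\\
-\log p_k(r)&=\tfrac14k^2r^4+O\big(k^2r^6+kr^2\log(kr^2)\big), &&
\tfrac2k\le r^2\le\tfrac12. \label{small}
\end{align}
\end{theorem}

Since $p_k$ is monotone, it follows that $-\log p_k(r)$ is comparable to
$k^2r^4$ whenever $kr^2$ is large. The zeroes resist a hole as the Ginibre gas
does as long as the hole expels $o(k)$ points. They resist it as Gaussian
zeroes do when it expels many more than $k$ points.

For general forms the answer changes at $n=d^2$.

\begin{theorem}\label{thm2}
Fix $n$ and $d$. For all $P$ outside a countable union of proper algebraic
subsets of the space of forms,
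\[
\lim_{r\to\infty}\frac{-\log p_P(r)}{r^4}=\frac{e^2}4\,\min(n,d^2).
\]
For every $P$, the lower and upper limits lie between $\frac{e^2}4$ and
$\frac{e^2}4\min(n,d^2)$.
\end{theorem}

Some forms have to be excluded, as $P=x_1^d$ shows. If $n\ge d^2$, the hole
costs as much as for a Gaussian function of intensity $d/\pi$. If $n<d^2$, it
is cheaper to make all $n$ components of $\Psi$ nearly constant in the disc.

We deduce the upper bound for $p_P$ from a large deviation principle. Let
$\mathcal S$ consist of the subharmonic functions on $\C$ and the constant
$-\infty$. Convergence in $\mathcal S$ means convergence in $L^1_{\rm loc}$,
or locally uniform convergence to $-\infty$. Put
\[
u_r(z)=\frac{\log|f(rz)|^2}{dr^2},\qquad \vp(z)=|z|^2 .
\]
Then $\Delta u_r/4\pi$ is the counting measure of the zeroes of $f(r\,\cdot)$,
divided by $dr^2$. With $m$ the Lebesgue measure, set
\[
I(u)=\frac1\pi\int(\vp-u)\,dm+\frac1{8\pi}\int|\nabla(\vp-u)|^2\,dm
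\]
if $u\le\vp$ and $\nabla(\vp-u)\in L^2$. For all other $u\in\mathcal S$,
including $-\infty$, set $I(u)=\infty$.

The form $P$ enters through one number. For $B\ge1$, let $E_B$ be the largest
modulus of a coefficient of the polynomial
$P(\zeta_0+\zeta_1z+\dots+\zeta_{B-1}z^{B-1})$. Define
\[
\ell_B=\sup\big\{s:\ \PP(E_B\le\eps)=O(\eps^{2s})\text{ as }\eps\to0\big\},
\qquad \sigma=\sigma(P)=\sup_B\frac{d\,\ell_B}B .
\]
We shall see that $1\le\sigma\le\min(n,d^2)$. Call $P$ \emph{regular} if
$\sigma=\min(n,d^2)$. By Lemma~\ref{lem-sigma}, the determinants and the
generic forms of Theorem~\ref{thm2} are regular. So are all non-singular
forms with $d\ge n$.

\begin{theorem}\label{thm3}
For every $P$ and every closed $\mathcal C\subset\mathcal S$,
\begin{equation}\label{ldp-up}
\limsup_{r\to\infty}r^{-4}\log\PP(u_r\in\mathcal C)\le-\sigma\inf_{\mathcal C}I .
\end{equation}
If $P$ is regular, then for every open $\mathcal U\subset\mathcal S$,
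\begin{equation}\label{ldp-low}
\liminf_{r\to\infty}r^{-4}\log\PP(u_r\in\mathcal U)\ge-\sigma\inf_{\mathcal U}I .
\end{equation}
Moreover, for regular $P$, conditionally on the hole of radius $r$, the
function $u_r$ converges in probability to the function $u_*$ equal to $0$
for $|z|\le1$, to $e\log|z|^2$ for $1\le|z|\le\sqrt e$, and to $|z|^2$ for
$|z|\ge\sqrt e$.
\end{theorem}

Thus the annulus $r<|z|<\sqrt e\,r$ is forbidden for all regular forms. For
$d=1$, Theorem~\ref{thm3} is a planar version of the principle of Zeitouni and
Zelditch \cite{ZZ}, and its last assertion is due to Ghosh and Nishry. We
claim nothing new in that case.

Estimate \eqref{small} comes from a comparison inequality, which we have not
found in the literature even for $d=1$. Call a sequence $a=(a_j)_{j\ge0}$
\emph{admissible} if $a_0=1$, $a_j\ge0$ and $\limsup a_j^{1/j}<1$. Let $h(a)$
be the probability that $P(\sum a_j\zeta_jz^j)$ has no zeroes in the closed
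unit disc.

\begin{theorem}\label{thm4}
Let $a$ and $b$ be admissible. If $a_j\le b_j$ for all $j$, then
$h(a)\ge h(b)$. If $n=d=1$, then for any admissible $a,b$ and $0<\theta<1$,
\[
h\big((a_j^\theta b_j^{1-\theta})_j\big)\ge h(a)^\theta h(b)^{1-\theta}.
\]
\end{theorem}

In particular, $-\log p_1(r)$ is a convex function of $\log r$.

Two questions are left open. We do not prove that the limit in
Theorem~\ref{thm2} exists for irregular $P$. Nor do we prove that
$k^{-2}\log p_k(r)$ converges as $k\to\infty$ with $r$ fixed.

Our main tool is Berndtsson's complex version of Pr\'ekopa's theorem
\cite{Be}. We use it to replace the Taylor coefficients of $f$ by much simpler
polynomials, at no cost in the constants. The way we get monotonicity from
convexity is taken from Berndtsson and Lempert \cite{BL}. Inequalities related
to Lemmas~\ref{lem1} and~\ref{lem3} are in \cite{CE} and \cite{Kl}. On the
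algebraic side, leading terms of the coefficients of a determinant were used
in \cite{KS}, and the condition $n\ge d^2$ occurs in the study of jet schemes
\cite{ISW}. The use of Gram determinants and triangular bases in
Section~\ref{sec-ball} follows \cite{BB,WN}.

\medskip
We keep the following notation: $N=r^2$, $M=dN$, and
\[
\alpha_j^2=\frac{N^j}{j!},\qquad \beta_l^2=\frac{M^l}{l!},\qquad
f(rz)=\sum_{l\ge0}f_lz^l .
\]
By Stirling's formula, for $M\ge2$,
\begin{equation}\label{stirling}
\sum_{l\le M}\log\beta_l^2=\tfrac34M^2+O(M\log M),\qquad
\sum_{l\le eM}\log\beta_l^2=\tfrac{e^2}4M^2+O(M\log M).
\end{equation}
The second formula also holds for $\sum_{l\ge0}\log^+\beta_l^2$. Unless we say
otherwise, $C$ stands for absolute constants, not always the same.

\section{Gaussian measure of pseudoconvex sets}

Let $\gamma$ be the standard Gaussian measure on $\C^D$. Give the coordinates
positive integer \emph{degrees} $\nu_i$, and put
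$\xi\circ x=(\xi^{\nu_i}x_i)_i$. A set is \emph{balanced} if it is mapped into
itself by $x\mapsto\xi\circ x$ for all $|\xi|\le1$. A polynomial $Q$ is
\emph{graded} if $Q(\xi\circ x)=\xi^\nu Q(x)$ for some $\nu\ge1$. The degrees
equal $1$ unless we specify them.

\begin{lemma}\label{lem1}
Let $\Omega\subset\C^s\times\C^D$ be open and pseudoconvex. Suppose that all
slices $\Omega_\tau$, $\tau\in\C^s$, are non-empty and balanced, and that
$\gamma(\Omega_\tau)$ depends only on $\operatorname{Re}\tau$. Then
$t\mapsto\log\gamma(\Omega_t)$ is concave on $\R^s$.
\end{lemma}

\begin{proof}
Berndtsson's theorem \cite[Theorem~1.1]{Be} concerns a pseudoconvex domain
$\Omega$ and a plurisubharmonic function $\phi$ on it. If $K_\tau$ is the
Bergman kernel of $\Omega_\tau$ with the weight $e^{-\phi}$, then
$\log K_\tau(x,x)$ is plurisubharmonic in $\Omega$ or identically $-\infty$.

Take $\phi=|x|^2+D\log\pi$. Let $g\in L^2(\Omega_\tau,\gamma)$ be holomorphic.
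The mean of $g(\xi\circ x)$ over $|\xi|=1$ equals $g(0)$, so
$\int_{\Omega_\tau}g\,d\gamma=g(0)\gamma(\Omega_\tau)$. Hence
$K_\tau(0,0)=1/\gamma(\Omega_\tau)$. A plurisubharmonic function that depends
only on $\operatorname{Re}\tau$ is convex.
\end{proof}

We combine this lemma with an elementary fact:
\begin{equation}\label{mono}
\text{a concave function on $\R$, bounded below near $-\infty$, is
non-increasing.}
\end{equation}

Now give each coordinate $x_i$ an arbitrary real \emph{weight} $\omega_i$,
unrelated to its degree. The weight of a monomial is the sum of the weights of
its factors. The \emph{initial form} $\ini Q$ is the sum of the terms of $Q$
of least weight.

In the next two lemmas, $Q_l$ are finitely many graded polynomials and
$\eps_l>0$. The sets $\{|Q_l|=\eps_l\}$ have measure zero, so it does not
matter whether the inequalities are strict.

\begin{lemma}\label{lem2}
For every choice of the weights,
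\[
\gamma\big(|Q_l|\le\eps_l\text{ for all }l\big)\le
\gamma\big(|\ini Q_l|\le\eps_l\text{ for all }l\big).
\]
\end{lemma}

\begin{proof}
Let $q_l$ be the weight of $\ini Q_l$, and put
$Q_l^\tau(x)=e^{-q_l\tau}Q_l\big((e^{\omega_i\tau}x_i)_i\big)$. These functions
are entire in $(\tau,x)$, so the set
$\Omega=\{|Q_l^\tau(x)|<\eps_l\text{ for all }l\}$ is pseudoconvex. Its slices
are balanced. A change of $\operatorname{Im}\tau$ moves a slice by a unitary
map. Thus Lemma~\ref{lem1} applies.

As $t\to-\infty$, we have $Q_l^t\to\ini Q_l$ locally uniformly. In particular,
the slices $\Omega_t$, $t\le0$, contain a common neighbourhood of the origin.
By \eqref{mono}, $\gamma(\Omega_0)\le\lim_{t\to-\infty}\gamma(\Omega_t)$, and
Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem3}
If $0<\theta_l\le1$, then
\[
\gamma\big(|Q_l|\le\theta_l\eps_l\text{ for all }l\big)\ge
\gamma\big(|Q_l|\le\eps_l\text{ for all }l\big)\prod_l\theta_l^2 .
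\]
\end{lemma}

\begin{proof}
It suffices to shrink one threshold, say the first, and we may assume that
$Q_1\ne0$. Apply Lemma~\ref{lem1} to
\[
\Omega=\big\{|e^{-\tau}Q_1(x)|<\eps_1,\ |Q_l(x)|<\eps_l\text{ for }l\ne1\big\}.
\]
The hypersurface $\{Q_1=0\}$ has smooth points arbitrarily close to the
origin, where the other inequalities hold. For $t\le0$, the slice $\Omega_t$
therefore contains a tube of radius $\text{const}\cdot e^t$ around a fixed
piece of this hypersurface. Hence the concave function
$\log\gamma(\Omega_t)-2t$ is bounded below for $t\le0$. By \eqref{mono}, it is
non-increasing.
\end{proof}

\section{Comparison of holes. Proof of Theorem~\ref{thm4} and of
\eqref{small}}

\begin{proof}[Proof of Theorem~\ref{thm4}]
First let the sequences be positive for $j\le J$ and vanish for $j>J$. Fix
$\zeta_0$ with $P(\zeta_0)\ne0$. For $x=(x_1,\dots,x_J)\in(\C^n)^J$, put
$g_x(z)=P(\zeta_0+\sum x_jz^j)$, and let
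\[
H=\{x:\ g_x(z)\ne0\text{ for }|z|\le1\}.
\]
This set is open and contains the origin. It is balanced if $x_j$ has degree
$j$, because $g_{\xi\circ x}(z)=g_x(\xi z)$. It is pseudoconvex, because
$|x|^2+\max_{|z|\le1}|g_x(z)|^{-1}$ is a plurisubharmonic exhaustion function.

Apply Lemma~\ref{lem1} to $\{(\tau,x):(e^{\tau_j}x_j)_j\in H\}$. We find that
\[
\Phi(t)=\gamma\{x:(e^{t_j}x_j)_j\in H\}
\]
is log-concave on $\R^J$. It stays away from zero when one variable tends to
$-\infty$. By \eqref{mono}, it is non-increasing in each variable. Integration
over $\zeta_0$ gives the first assertion.

If $n=d=1$, take the function $\Phi$ that corresponds to $\zeta_0=1$. Then
$h(a)=\E\,\Phi\big((\log a_j-\log|\zeta_0|)_j\big)$. The density
$2\exp(2s-e^{2s})$ of $\log|\zeta_0|$ is log-concave. The second assertion
follows from Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave.

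For general sequences, replace $a_j$ by $a_j+4^{-J}$ for $1\le j\le J$ and by
$0$ for $j>J$, and do the same with $b$. As $J\to\infty$, the random functions
involved converge a.s., uniformly near the closed unit disc. A.s.\ the limits
have no zeroes on the unit circle. Indeed, given $\zeta_1,\zeta_2,\dots$, such
a zero forces $\zeta_0$ to lie in a union of translates of $\{P=0\}$ along a
smooth curve, which is a null set. By Hurwitz's theorem, the hole
probabilities converge.
\end{proof}

\begin{proof}[Proof of \eqref{small}]
Here the $\zeta_j$ are $k\times k$ matrices. The sequence $(\alpha_j)$ lies
between $(1,r,0,0,\dots)$ and $(r^j)$. Both comparison models were solved by
Krishnapur \cite{K2}; for $k=1$ the second one is due to Peres and Vir\'ag
\cite{PV}. The zeroes of $\det(\zeta_0+\zeta_1z)$ in $\C$, and those of
$\det\sum\zeta_jz^j$ in the unit disc, are determinantal processes. Their
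kernels and reference measures are, respectively,
\[
(1+z\bar w)^{k-1},\quad \tfrac k\pi(1+|z|^2)^{-k-1}dm;\qquad\quad
(1-z\bar w)^{-k-1},\quad \tfrac k\pi(1-|z|^2)^{k-1}dm .
\]
Restricted to the disc of radius $r$, these kernels have the eigenfunctions
$z^j$. The eigenvalues are incomplete beta integrals, equal to $\PP(X>j)$ and
$\PP(Y>j)$, where
\[
\PP(X=j)=\binom kj\frac{r^{2j}}{(1+r^2)^k},\qquad
\PP(Y=j)=\binom{k+j-1}j r^{2j}(1-r^2)^k .
\]
Theorem~\ref{thm4} therefore gives
\[
\prod_{j\ge0}\PP(Y\le j)\le p_k(r)\le\prod_{j\ge0}\PP(X\le j).
\]
Recall that $M=kr^2$, and let $\pi_j=e^{-M}\beta_j^2$. Since $r^2\le\frac12$,
\[
\PP(X=j)\le e^{Mr^2}\pi_j,\qquad \PP(Y=j)\ge e^{-Mr^2}\pi_j .
\]
The numbers $\pi_j$ increase for $j\le M$, and by \eqref{stirling},
$\sum_{j\le M}\log\pi_j=-M^2/4+O(M\log M)$. For the upper bound, we keep the
factors with $j\le M$ and use $\PP(X\le j)\le(j+1)e^{Mr^2}\pi_j$.

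For the lower bound, we use $\PP(Y\le j)\ge e^{-Mr^2}\pi_j$ when $j\le M$. When
$M<j\le4M$, we use
$\PP(Y\le j)\ge e^{-Mr^2}\pi_{\lfloor M\rfloor}\ge e^{-Mr^2}/(CM)$. Finally,
$\E Y\le2M$. Hence the numbers $\PP(Y>j)$, $j>4M$, are at most $\frac12$, and
their sum is at most $2M$. So the remaining factors have product at least
$e^{-4M}$. Altogether, $\log p_k(r)=-M^2/4+O(M^2r^2+M\log M)$.
\end{proof}

\section{Lower bounds for the probability of a large hole}

\begin{lemma}\label{lem-low}
For every $P$ and $r\ge2$,
\begin{align}
\log p_P(r)&\ge-\tfrac{e^2}4d^2r^4-Cd^2r^2\log r, \label{low-d}\\
\log p_P(r)&\ge-\tfrac{e^2}4nr^4-C(P)r^2\log r. \label{low-n}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{low-d}]
Normalize $P$ by $\E|P(\zeta_0)|^2=1$. Then $\E f(z)\overline{f(w)}=e^{dz\bar w}$,
so $\E|f_l|^2=\beta_l^2$. Expanding $P^2$ in monomials and using the
Cauchy--Schwarz inequality, we get $\E|f_0|^4\le\binom{2d}d\le4^d$. By the
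Paley--Zygmund inequality, $\PP(|f_0|^2\ge\frac12)\ge4^{-d}/4$. Put
$A=2^{d+2}$. By Chebyshev's inequality, the event
\[
|f_0|^2\ge\tfrac12,\qquad |f_l|\le Al\beta_l\quad\text{for all }l\ge1
\]
has probability at least $4^{-d}/4-2A^{-2}=4^{-d}/8$.

Fix $\zeta_0$ and give the coordinates of $\zeta_j$ the degree $j$. Then $f_l$,
$l\ge1$, is a graded polynomial in $\zeta_1,\dots,\zeta_l$. Apply
Lemma~\ref{lem3} to $f_1,\dots,f_L$ with
$\theta_l=\min\big(1,(4Al^3\beta_l)^{-1}\big)$. Let $L\to\infty$ and integrate
over $\zeta_0$. This gives
\[
\PP\Big(|f_0|^2\ge\tfrac12,\ |f_l|\le\frac1{4l^2}\text{ for all }l\ge1\Big)\ge
\frac{4^{-d}}8\prod_{l\ge1}\theta_l^2 .
\]
On this event $\sum_{l\ge1}|f_l|<|f_0|$, so there is a hole. Since
$\beta_l^2\le(eM/l)^l$ and $d\le M$, we have $\theta_l=1$ for $l\ge CM$. By
\eqref{stirling},
\[
\sum_l\log\theta_l^{-2}\le\tfrac{e^2}4M^2+CM(d+\log M),
\]
and \eqref{low-d} follows.
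\end{proof}

\begin{proof}[Proof of \eqref{low-n}]
We apply the construction of \cite{ST,Ni} to each component. By homogeneity,
$P$ has no zeroes in some closed polydisc of radius $2$. There is a hole if
$\zeta_0$ lies in the concentric polydisc of radius $1$ and, for each
$j\ge1$, all coordinates of $\zeta_j$ have modulus at most
$s_j=(2j^2\alpha_j)^{-1}$. The last condition has probability
$\prod_j(1-e^{-s_j^2})^n$. For $j\le CN$, use
$1-e^{-s^2}\ge\frac12\min(1,s^2)$ and \eqref{stirling}, with $N$ in place of
$M$. For $j>CN$ we have $s_j\ge j$, so the rest of the product is bounded
below.
\end{proof}

\section{Sliding minors. Proof of \eqref{large}}

In this section $P$ is the determinant. We list the columns of the matrices
$\zeta_0,\zeta_1,\dots$ in one sequence: $v_{kj+i}$, $0\le i<k$, is the $i$-th
column of $\zeta_j$. Put
\[
\Delta_l=\det(v_l,v_{l+1},\dots,v_{l+k-1}).
\]

\begin{lemma}\label{lem-det}
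Let $a_j\ge0$ and $\det\sum a_j\zeta_jz^j=\sum F_lz^l$. Suppose that
$b_l=\prod_{p=l}^{l+k-1}a_{\lfloor p/k\rfloor}$ is positive for $0\le l<L$. Let
$Q_l-F_l$ be a linear combination of $F_0,\dots,F_{l-1}$ with non-random
coefficients. Then, for $0<\eta<1$ and $\eps>0$,
\[
\PP\big(|Q_l|^2\le k^k\eps\text{ for }0\le l<L\big)\le
\Big(\frac e\eta\Big)^{k(L+k)}\prod_{l<L}\Big(\frac\eps{b_l^2}\Big)^{1-\eta}.
\]
\end{lemma}

This follows from Lemma~\ref{lem2}, Markov's inequality and the next two
claims.

\begin{claim}\label{cl1}
For a suitable choice of weights, $\ini Q_l=\pm b_l\Delta_l$ for all $l<L$.
\end{claim}

\begin{claim}\label{cl2}
$\displaystyle\E\prod_{l<L}\big(k^k/|\Delta_l|^2\big)^{1-\eta}\le(e/\eta)^{k(L+k)}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl1}]
By multilinearity, $F_l$ is the sum of the terms
\[
\det(v_{p_0},\dots,v_{p_{k-1}})\prod_ia_{\lfloor p_i/k\rfloor},\qquad
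p_i\equiv i\pmod k,\quad \sum_ip_i=kl+\binom k2 .
\]
Give the entries of $v_p$ the weight $p^2-Ap$. If $A$ is large, then for $l<L$
every term of $F_l$ is lighter than every term of $F_0,\dots,F_{l-1}$.
Furthermore,
\[
k\sum_ip_i^2=\Big(\sum_ip_i\Big)^2+\sum_{i<j}(p_i-p_j)^2 .
\]
The $p_i$ are distinct integers with a prescribed sum. So this expression is
least exactly when they are consecutive, that is, when
$\{p_i\}=\{l,\dots,l+k-1\}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl2}]
Add independent Gaussian columns with negative indices. For $1\le i\le k$, let
$S_{p,i}$ be the squared distance from $v_p$ to the span of the $k-i$ columns
immediately before it. Given all earlier columns, $(S_{p,1},\dots,S_{p,k})$
has the density $e^{-s_k}$ on $\{0<s_1<\dots<s_k\}$. Hence these vectors are
independent for different $p$.

We have $|\Delta_l|^2=\prod_{i=1}^kS_{l+k-i,\,i}$. In the product over $l<L$,
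each $S_{p,i}$ occurs at most once, and fewer than $L+k$ values of $p$ occur.
Put $t=1-\eta$. Since $x^t\le e^{x/2}$, each missing factor can be inserted by
means of $1\le(k/s_i)^te^{s_k/2k}$. Thus each $p$ contributes at most
\[
\int_{0<s_1<\dots<s_k}e^{-s_k/2}\prod_{i=1}^k\Big(\frac k{s_i}\Big)^t ds_i
=\frac{k^{kt}\,2^{k\eta}\,\Gamma(1+k\eta)}{k!\,\eta^k}.
\]
(To evaluate the integral, substitute $y_i=s_i^\eta/\eta$.) Since
$\Gamma(1+k\eta)\le(k!)^\eta$ and $k^k\le e^kk!$, this does not exceed
$(e/\eta)^k$.
\end{proof}

\begin{proof}[Proof of \eqref{large}]
In view of \eqref{low-d}, we need only bound $p_k(r)$ from above. Here
$M=kN$ and $N\ge4$. Let $\|\cdot\|$ be the Hilbert--Schmidt norm. Outside an
event of probability $e^{-2M^2}$,
\begin{equation}\label{good-det}
\|\zeta_j\|^2\le20M^22^j\quad\text{for all }j,\qquad |\det\zeta_0|\ge e^{-10M^2}.
\end{equation}
To see this, use $\PP(\|\zeta_j\|^2>x)\le2^{k^2}e^{-x/2}$, and
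Claim~\ref{cl2} with $L=1$, $\eta=\frac12$. Since $e^2/4<2$, the exceptional
event may be discarded. From \eqref{good-det} we get
\[
|f(0)|^2\le k^k(20N^2)^k,\qquad
\log\max_{|z|\le r}|f|\le k\log(7Me^{2N})\le CM^2 .
\]

Suppose in addition that there is a hole. Then $f(rz)=f(0)e^{g(z)}$ in the unit
disc, where $g(0)=0$ and $\operatorname{Re}g\le CM^2$. By Carath\'eodory's
inequality, the Taylor coefficients of $g$ are bounded by $CM^2$. Truncate $g$
at the degree $J=\lceil CN\log M\rceil$, and round its coefficients to the
square lattice of mesh $1/(2J)$. We obtain a polynomial $q$ such that
\[
q(0)=0,\qquad |g-q|\le1\quad\text{for }|z|\le1-1/N .
\]
It belongs to a non-random family of at most $\exp(CN\log^2M)$ polynomials.

Fix $q$ in this family. Let $Q_l$ be the Taylor coefficients of
$f(rz)e^{-q(z)}$, and put $L=k\lfloor eN\rfloor$. On the part of the hole event
that leads to $q$, Cauchy's inequalities give
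\[
|Q_l|^2\le e^2|f(0)|^2(1-1/N)^{-2l}\le k^k(CN^2)^k,\qquad l<L .
\]
Apply Lemma~\ref{lem-det} with $a_j=\alpha_j$ and $\eta=1/N$. The logarithm of
the probability of these inequalities is at most
\[
Ck^2N\log N-\Big(1-\frac1N\Big)\sum_{l<L}\log b_l^2 .
\]
Each column $v_p$ with $k\le p<L$ enters exactly $k$ of the minors. The other
columns that occur belong to $\zeta_j$ with $j=0$ or $j=\lfloor eN\rfloor$, and
for these $j$ we have $|\log\alpha_j|\le C\log N$. So \eqref{stirling} yields
\[
\sum_{l<L}\log b_l^2=\tfrac{e^2}4k^2N^2+O(k^2N\log N).
\]
We sum over $q$ and note that $N\log^2M\le Ck^2N\log^2N$. This completes the
proof of Theorem~\ref{thm1}.
\end{proof}

\section{The exponent $\sigma(P)$}

We have $E_B\le\eps$ on a ball of radius $\text{const}\cdot\eps^{1/d}$ in
$\C^{nB}$. Hence $\ell_B\le nB/d$ and $\sigma\le n$. The bound $\sigma\le d^2$
will follow from Lemma~\ref{lem-ball}. Here we estimate $\sigma$ from below.

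\begin{lemma}\label{lem-sigma}
\begin{itemize}
\item[\rm(i)] $\sigma\ge1$ for every $P$.
\item[\rm(ii)] $\sigma\ge k^2$ for the determinant of size $k$.
\item[\rm(iii)] If $d\ge n$ and $P$ is non-singular, that is, $\nabla P\ne0$
off the origin, then $\ell_1\ge n/d$, and so $\sigma\ge n$.
\item[\rm(iv)] $\sigma\ge\min(n,d^2)$ for all $P$ outside a countable union of
proper algebraic sets.
\end{itemize}
\end{lemma}

\begin{proof}
(i) After a unitary change of variables, $P$ contains the monomial $x_1^d$.
Give $x_1$ the weight $0$ and the other variables the weight $1$. Then
Lemma~\ref{lem2} shows that $\ell_1\ge1/d$.

(ii) Use Lemma~\ref{lem-det} with $a_j=1$ for $j<B$, $a_j=0$ for $j\ge B$, and
$L=k(B-1)+1$. Letting $\eta\to0$, we get $\ell_B\ge k(B-1)$.

(iii) Integration in polar coordinates shows that $\E|P(\zeta_0)|^{-2s}<\infty$
for $s<\min(1,n/d)$.

(iv) Write $\min(n,d^2)=ds_0+\rho$, where $1\le\rho\le d$ and $0\le s_0<d$.
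Consider the following form in $ds_0+\rho$ of the variables:
\[
P_0=y_1^d+\dots+y_\rho^d+\sum_{s=1}^{s_0}x_{s,1}\cdots x_{s,d}.
\]
Substitute $y_i=\sum_{q<B}y_{i,q}z^q$ and $x_{s,i}=\sum_{q<B}x_{s,i,q}z^q$, and
let $Q_l$ be the coefficient of $z^l$. Assign to $y_{i,q}$ the position $q$,
and to $x_{s,i,q}$ the position $q+s/d-\mathbf 1_{i\le s}$. The weight of a
variable is the square of its position.

In each monomial of $Q_l$, the positions of the $d$ factors add up to $l$. So
the weight of the monomial is at least $l^2/d$, with equality only when all
positions equal $l/d$. For $0\le q\le B-2$ and $1\le s\le s_0$, this gives
\[
\ini Q_{dq}=\sum_{i\le\rho}y_{i,q}^d,\qquad
\ini Q_{dq+s}=\prod_{i\le s}x_{s,i,q+1}\prod_{i>s}x_{s,i,q}.
\]
No two of these forms share a variable, so they are independent. A form of the
first kind has modulus at most $\eps$ with probability $O(\eps^{2t})$ for each
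$t<\rho/d$, by (iii). For the second kind this holds for each $t<1$. By
Lemma~\ref{lem2},
\[
\ell_B(P_0)\ge(B-1)(s_0+\rho/d)=(B-1)\min(n,d^2)/d .
\]

By homogeneity, $\ell_B$ is the supremum of those $s$ for which $E_B^{-2s}$,
regarded as a function on $\C^{nB}$, is integrable near the origin. In other
words, it is the log canonical threshold at the origin of the ideal generated
by the coefficients. In an algebraic family of ideals, this threshold is lower
semicontinuous for the Zariski topology on the space of parameters
\cite[Theorem~4.9]{Mu}. So for each $B$, the set
$\{P:\ell_B(P)\le\ell_B(P_0)-1\}$ is a proper algebraic subset. Outside the
union of these sets, $\sigma\ge\min(n,d^2)$.
\end{proof}

\section{The probability that $u_r$ stays below a given function}
\label{sec-ball}

Let $\mathcal W$ be the class of smooth subharmonic functions $w\le\vp$ that
coincide with $\vp$ outside a compact set.

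\begin{lemma}\label{lem-ball}
Let $w\in\mathcal W$, $R\ge1$ and $\de>0$. Suppose that $\vp-w\le H$
everywhere and that $w=\vp$ for $|z|\ge R$. Put $T=8d(R^2+H)$, and let
$\mathcal A_r$ be the event that $u_r\le w+\de$ for $|z|\le R$. Then
\begin{align}
\liminf_{r\to\infty}r^{-4}\log\PP(\mathcal A_r)&\ge-\min(n,d^2)\,I(w),
\label{ball-low}\\
\limsup_{r\to\infty}r^{-4}\log\PP(\mathcal A_r)&\le-\sigma I(w)+nT\de .
\label{ball-up}
\end{align}
\end{lemma}

In this section $r$ is large, and $C$ may depend on everything except $r$.

We begin by truncating the series. The event
\[
\mathcal G_r=\{|\zeta_j|\le N^2(j+1)\text{ for all }j\}
\]
fails with probability at most $e^{-N^3}$, which is negligible here. Let
$K=\lfloor TN\rfloor$ and $g(z)=P\big(\sum_{j\le K}\alpha_j\zeta_jz^j\big)$.
For $j>K$, we have $\alpha_jR^j\le e^{-j/2}$. Therefore, on $\mathcal G_r$ and
for $|z|\le R$,
\begin{equation}\label{trunc}
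|f(rz)-g(z)|\le N^Ce^{MR^2/2-TN/4}\le e^{Mw(z)/2}.
\end{equation}
On the space of polynomials of degree at most $dK$, consider the norm
\[
\|h\|_w^2=\frac M\pi\int|h|^2e^{-Mw}\,dm ,
\]
and the similar norm $\|h\|_\vp\le\|h\|_w$. The monomials $\beta_lz^l$ are
orthonormal for the second one. On $\mathcal G_r$, the Cauchy--Schwarz
inequality gives
\[
|g(z)|^2\le N^C\Big(\sum_{j\le K}\alpha_j^2|z|^{2j}\Big)^d
\le N^C\sum_{l\le dK}\beta_l^2|z|^{2l},
\]
and hence
\begin{equation}\label{typical}
\|g\|_\vp\le N^C .
\end{equation}
Let $e^G$ be the ratio of the Gram determinants of $1,z,\dots,z^{dK}$ for
$\|\cdot\|_w$ and for $\|\cdot\|_\vp$. The next claim is proved at the end of
the section.

\begin{claim}\label{cl3}
$G=M^2I(w)+o(M^2)$.
\end{claim}

\begin{proof}[Proof of \eqref{ball-low}]
Choose a basis $(e_l)$ that is orthonormal for $\|\cdot\|_\vp$ and orthogonal
for $\|\cdot\|_w$. Then $s_l=\|e_l\|_w\ge1$ and $\prod s_l^2=e^G$. The
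coordinates $Q_l$ of $g$ in this basis are forms of degree $d$ in
$\zeta_0,\dots,\zeta_K$. By \eqref{typical}, with probability at least
$\frac12$, all of them are bounded by $N^C$. By Lemma~\ref{lem3}, with
probability at least $\frac12e^{-G}$, we have $|Q_l|\le N^C/s_l$ for all $l$.

In that case $\|g\|_w\le N^C$. The mean value inequality on discs of radius
$1/N$ then gives $|g|^2\le N^Ce^{Mw}$ for $|z|\le R$. Together with
\eqref{trunc} and Claim~\ref{cl3}, this proves the lower bound $-d^2I(w)$.

Next, apply this bound with $d=1$ and $\de/2$ to each of the $n$ independent
components of $\Psi$. Since $|f|\le C|\Psi|^d$, we obtain the lower bound
$-nI(w)$.
\end{proof}

\begin{proof}[Proof of \eqref{ball-up}]
By \eqref{trunc} and \eqref{typical}, on $\mathcal A_r\cap\mathcal G_r$,
\[
\|g\|_w\le\Lambda:=N^Ce^{\de M/2}.
\]
Orthonormalize $z^{dK},z^{dK-1},\dots,1$, in this order, for $\|\cdot\|_w$. We
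get polynomials $e_l=\kappa_lz^l+(\text{higher powers})$ with $\kappa_l>0$. The
number $\kappa_l$ is the largest modulus of the $l$-th coefficient of a
polynomial of norm one that is divisible by $z^l$. Put
$y_l=2\log(\beta_l/\kappa_l)$. Then
\[
0\le y_l\le MH,\qquad \sum_ly_l=G .
\]
If $h(0)=0$, then $\|h/z\|_w\le N^C\|h\|_w$. For the integral over
$|z|\ge1/N$ this is clear. For the rest it follows from the maximum principle
and the mean value inequality. Hence $\kappa_{l+1}\le N^C\kappa_l$, and
\begin{equation}\label{slow}
y_{l+1}\ge y_l-C\log N .
\end{equation}
Write $g=\sum g_lz^l$ and $Q_l=\kappa_l\langle g,e_l\rangle_w$. Since the basis
is triangular, $Q_l-g_l$ is a linear combination of $g_0,\dots,g_{l-1}$. On
$\mathcal A_r\cap\mathcal G_r$,
\begin{equation}\label{Qsmall}
|Q_l|\le\Lambda\beta_le^{-y_l/2}.
\end{equation}

Fix $B$ and $0<s<\ell_B$. Consider the blocks $\{bB,\dots,bB+B-1\}$, $b\ge1$,
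that lie in $[0,K]$. Put $\omega(j)=\sum|j-p|$, where $p$ runs over the
endpoints of the blocks. This is a convex function of $j$. For each block it
has a supporting line that touches its graph exactly over that block. Give the
coordinates of $\zeta_j$ the weight $\omega(j)-Aj$. We take $A$ so large that,
for each $l$, every term of $g_l$ is lighter than every term of
$g_0,\dots,g_{l-1}$.

Let $dbB\le l\le d(bB+B-1)$. The supporting line shows that the lightest terms
of $Q_l$ are the terms of $g_l$ whose $d$ factors all come from block $b$.
Thus $\ini Q_l$ is the coefficient of $z^{l-dbB}$ in
\begin{equation}\label{block}
P\Big(\sum_{j<B}\alpha_{bB+j}\,\zeta_{bB+j}\,z^j\Big).
\end{equation}
None of these coefficients vanishes identically, as one sees by taking all
$\zeta_j$ equal to one vector at which $P\ne0$. By Lemma~\ref{lem2}, we may
replace $Q_l$ by $\ini Q_l$ in \eqref{Qsmall}. After this, different blocks
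are independent.

Consider one block, and let $\alpha$ be the largest $\alpha_j$ in it. The
numbers $\alpha_j/\alpha$ in the block lie in $[N^{-C},1]$. Hence the density
of the vector $(\alpha_j\zeta_j/\alpha)_j$ is at most $N^C$ times the standard
Gaussian density. For the indices $l$ attached to the block, Stirling's formula
gives $\beta_l\le N^C\alpha^d$. By \eqref{slow}, for these $l$ we also have
$y_l\ge\bar y_b-C\log N$, where $\bar y_b$ is the mean of $y_{l'}$ over
$d(b-1)B\le l'<dbB$. Since $s<\ell_B$, all coefficients of \eqref{block} obey
the bounds \eqref{Qsmall} with probability at most
\[
N^C\big(\Lambda^2e^{-\bar y_b}\big)^s .
\]

There are at most $TN/B$ blocks. The means $\bar y_b$ involve all but a bounded
number of the $y_l$, so $\sum_b\bar y_b\ge(G-CN)/(dB)$. Multiplying over the
blocks and using Claim~\ref{cl3}, we get
\[
\limsup_{r\to\infty}N^{-2}\log\PP(\mathcal A_r)\le\frac{ds}B\big(T\de-I(w)\big).
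\]
The number $ds/B$ can be taken arbitrarily close to $\sigma$, and $\sigma\le n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl3}]
By Heine's formula, $e^G=Z_w/Z_\vp$, where
\[
Z_w=\int_{\C^{dK+1}}\prod_{i<j}|z_i-z_j|^2\prod_ie^{-Mw(z_i)}\,dm(z_i).
\]
The number of points is $(T+o(1))M$. The limit theorem for the free energy of
the planar Coulomb gas (see \cite{HM}) states that
$M^{-2}\log Z_w\to-\min\mathcal E_w$. The minimum is taken over positive
measures $\mu$ of mass $T$, and
\[
\mathcal E_w(\mu)=\int(U^\mu+w)\,d\mu,\qquad
U^\mu(z)=\int\log\frac1{|z-z'|}\,d\mu(z').
\]
A compactly supported measure of finite energy is the minimizer if $2U^\mu+w$
is constant on its support and is not smaller elsewhere
\cite[Theorem~I.3.3]{SaT}.

For $\vp$, the minimizer $\mu_0$ is $m/\pi$ restricted to $\{|z|^2\le T\}$. Put
$v=\vp-w$, $\nu=-\Delta v/4\pi$ and $\mu=\mu_0+\nu$. The measure $\nu$ has
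total mass zero and lives in the support of $\mu_0$. The measure $\mu$ is
positive because $w$ is subharmonic. Since $U^\nu=v/2$, we have
$2U^\mu+w=2U^{\mu_0}+\vp$. Thus $\mu$ is the minimizer for $w$, and
\[
\mathcal E_\vp(\mu_0)-\mathcal E_w(\mu)=\int v\,d\mu-\int U^\nu d\nu
=\int v\,d\mu_0+\frac12\int v\,d\nu=I(w).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm2} and~\ref{thm3}}

We use two standard facts about the metrizable space $\mathcal S$
\cite[Theorem~4.1.9]{Ho}. A family that is locally uniformly bounded above is
relatively compact. For a continuous $w$ and a compact set $F$, the set
$\{u:u<w\text{ on }F\}$ is open. The functional $I$ is lower semicontinuous,
so by the first fact its sublevel sets are compact.

We also need an identity. Let $w\le\vp$ be subharmonic, with $\vp-w$ Lipschitz
and compactly supported. If $I(u)<\infty$, then
\begin{equation}\label{expand}
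I(u)=I(w)+\frac1{4\pi}\int(w-u)\,\Delta w+\frac1{8\pi}\int|\nabla(w-u)|^2\,dm .
\end{equation}
To check it, write $\vp-u=(\vp-w)+(w-u)$ and integrate the cross term by
parts. In that term, replace $u$ first by its radial mollifications. They
decrease to $u$ pointwise, and their gradients converge in $L^2_{\rm loc}$.
It follows from \eqref{expand} that
\begin{equation}\label{strict}
I(u)>I(w)\qquad\text{if }u\le w\text{ and }u\ne w .
\end{equation}

Next, we approximate an arbitrary $u\in\mathcal S$, $u\le\vp$, by functions
from $\mathcal W$. Let $\rho_R=R^2\log(e|z|^2/R^2)$ for $|z|\le R$, and
$\rho_R=\vp$ elsewhere. This function is subharmonic and does not exceed
$\vp$. Let $\chi_\eps$ be a radial mollifier supported in
$\{|z|\le\eps\}$, where $\eps<1$. Put
\[
u^R=\max(u,\rho_R,-R),\qquad w_{R,\eps}=\vp-(\vp-u^R)*\chi_\eps .
\]
The difference $\vp*\chi_\eps-\vp$ is a constant between $0$ and $\eps^2$.
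Therefore $w_{R,\eps}\in\mathcal W$ and $u\le w_{R,\eps}+\eps^2$. The function
$\vp-w_{R,\eps}$ is at most $R^2+R$ and vanishes for $|z|\ge R+1$. Finally,
$w_{R,\eps}\to u^R$ as $\eps\to0$, and $u^R\to u$ as $R\to\infty$.

\begin{proof}[Proof of \eqref{ldp-up}]
Fix $\eps>0$. On $\mathcal G_r$, the Cauchy--Schwarz inequality gives
$|\Psi(rz)|^2\le C(\eps)N^4e^{(1+\eps)N|z|^2}$. So for large $r$, apart from a
negligible event, $u_r$ lies in the compact set $\{u\le(1+\eps)\vp+\eps\}$.
It is therefore enough to prove the following local bound. For each
$u\in\mathcal S$ and each $\lambda<\sigma I(u)$, some neighbourhood of $u$ has
probability at most $e^{-\lambda r^4}$ for large $r$.

If $u\le\vp$ fails, then $u$ lies outside one of the compact sets above, and
the bound holds. If $u\le\vp$, take the neighbourhood
\[
\{u':\ u'<w_{R,\eps}+2\eps^2\text{ for }|z|\le R+1\}.
\]
By \eqref{ball-up}, the upper limit of $r^{-4}\log\PP$ for this set is at most
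$-\sigma I(w_{R,\eps})+C(P,R)\eps^2$. Let $\eps\to0$ and then $R\to\infty$,
and use the lower semicontinuity of $I$.
\end{proof}

\begin{proof}[Proof of \eqref{ldp-low}]
First let $w\in\mathcal W\cap\mathcal U$. The closed sets
\[
\mathcal C_j=\{u:\ u\le w+1/j\text{ for }|z|<j\}\setminus\mathcal U
\]
decrease to $\{u\le w\}\setminus\mathcal U$. By \eqref{strict} and the
compactness of the sublevel sets of $I$, we have $\inf_{\mathcal C_j}I>I(w)$
for large $j$. For such $j$, take $\mathcal A_r$ with $R=j$ and $\de=1/j$.
Then
\[
\PP(u_r\in\mathcal U)\ge\PP(\mathcal A_r)-\PP(u_r\in\mathcal C_j).
\]
Since $P$ is regular, \eqref{ball-low} and \eqref{ldp-up} show that the
right-hand side is at least $\exp\big(-(\sigma I(w)+o(1))r^4\big)$.

Now let $u\in\mathcal U$ be any function with $I(u)<\infty$. Some $w_{R,\eps}$
belongs to $\mathcal U$. The subharmonic function
$\tilde u=\vp-(\vp-u)*\chi_\eps$ does not exceed $w_{R,\eps}$. By
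\eqref{strict} and Jensen's inequality,
$I(w_{R,\eps})\le I(\tilde u)\le I(u)$. This proves \eqref{ldp-low}.
\end{proof}

It remains to consider the hole event. On this event, $u_r$ belongs to the
closed set $\mathcal H$ that consists of $-\infty$ and of the functions
harmonic in the unit disc. The measure $\Delta u_*/4\pi$ consists of the mass
$e$, spread uniformly over the unit circle, and of $m/\pi$ restricted to
$\{|z|\ge\sqrt e\}$.

Let $u\in\mathcal H$ and $I(u)<\infty$. The mean of $u$ over the unit circle
equals $u(0)\le0$, and $u\le\vp=u_*$ for $|z|\ge\sqrt e$. Hence
$\int(u_*-u)\,\Delta u_*\ge0$. By \eqref{expand}, $u_*$ is the only minimizer
of $I$ on $\mathcal H$. Writing $\vp-u_*=v(s)$ with $s=|z|^2$, we compute
\[
I(u_*)=\int_0^ev\,ds+\frac12\int_0^es\,v'(s)^2\,ds
=\Big(\frac{e^2}2-e\Big)+\Big(e-\frac{e^2}4\Big)=\frac{e^2}4 .
\]
Now \eqref{ldp-up} gives $\limsup r^{-4}\log p_P(r)\le-\sigma e^2/4$. Together
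with Lemmas~\ref{lem-low} and~\ref{lem-sigma}, this proves Theorem~\ref{thm2}.

Finally, let $P$ be regular and let $\mathcal U$ be an open neighbourhood of
$u_*$. Then $\inf_{\mathcal H\setminus\mathcal U}I>e^2/4$. By \eqref{ldp-up}
and Lemma~\ref{lem-low},
\[
\PP(u_r\in\mathcal H\setminus\mathcal U)/p_P(r)\to0 .
\]
This is the last assertion of Theorem~\ref{thm3}. \qed

\begin{thebibliography}{99}\small

\bibitem{BB} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. 181 (2010).

\bibitem{Be} B. Berndtsson, \emph{Subharmonicity properties of the Bergman
kernel and some other functions associated to pseudoconvex domains}, Ann. Inst.
Fourier 56 (2006).

\bibitem{BL} B. Berndtsson and L. Lempert, \emph{A proof of the
Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016).

\bibitem{CE} D. Cordero-Erausquin, \emph{On Berndtsson's generalization of
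Pr\'ekopa's theorem}, Math. Z. 249 (2005).

\bibitem{GN} S. Ghosh and A. Nishry, \emph{Gaussian complex zeros on the hole
event: the emergence of a forbidden region}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{HM} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and
Laplacian growth}, Proc. London Math. Soc. 106 (2013).

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}, Springer, 1983.

\bibitem{ISW} S. Ishii, A. Sannai and K. Watanabe, \emph{Jet schemes of
homogeneous hypersurfaces}, arXiv:1109.5321.

\bibitem{JLM} B. Jancovici, J. L. Lebowitz and G. Manificat, \emph{Large charge
fluctuations in classical Coulomb systems}, J. Statist. Phys. 72 (1993).

\bibitem{Kl} B. Klartag, \emph{Eldan's stochastic localization and tubular
neighborhoods of complex-analytic sets}, arXiv:1702.02315.

\bibitem{KS} T. Ko\v sir and B. A. Sethuraman, \emph{Determinantal varieties
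over truncated polynomial rings}, J. Pure Appl. Algebra 195 (2005).

\bibitem{K1} M. Krishnapur, \emph{Zeros of random analytic functions}, Ph.D.
thesis, arXiv:math/0607504.

\bibitem{K2} M. Krishnapur, \emph{From random matrices to random analytic
functions}, Ann. Probab. 37 (2009).

\bibitem{Mu} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes},
J. Amer. Math. Soc. 15 (2002).

\bibitem{Ni} A. Nishry, \emph{Asymptotics of the hole probability for zeros of
random entire functions}, Int. Math. Res. Not. (2010).

\bibitem{NW} A. Nishry and A. Wennman, \emph{The forbidden region for random
zeros: appearance of quadrature domains}, arXiv:2009.08774.

\bibitem{NV} S. Nonnenmacher and M. Vogel, \emph{Local eigenvalue statistics of
one-dimensional random nonselfadjoint pseudodifferential operators}, J. Eur.
Math. Soc. 23 (2021).

\bibitem{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power
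series: a conformally invariant determinantal process}, Acta Math. 194 (2005).

\bibitem{SaT} E. B. Saff and V. Totik, \emph{Logarithmic potentials with
external fields}, Springer, 1997.

\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, III. Decay
of the hole probability}, Israel J. Math. 147 (2005).

\bibitem{WN} D. Witt Nystr\"om, \emph{Transforming metrics on a line bundle to
the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{ZZ} O. Zeitouni and S. Zelditch, \emph{Large deviations of empirical
measures of zeros of random polynomials}, Int. Math. Res. Not. (2010).

\end{thebibliography}

\end{document}
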